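\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textbf{Path components and local structure of the singular set of the Eikonal equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be the set of nondifferentiable points of the viscosity solution of $u_t+|\nabla u|=0$. For every $C^1$ initial datum, in every dimension, we prove that $\Sigma$ has at most countably many path components. If the datum has no critical points, $\Sigma$ is locally contractible and we find its homotopy type. For every $C^2$ datum, $\Sigma$ is locally path connected and we identify its components. Examples show that countability fails for semiconcave data, local connectedness fails for $C^{1,1}$ data, and local contractibility fails for $C^\infty$ data. The closure of $\Sigma$ can have uncountably many components for $C^\infty$ data, which settles a question left open by Li, Wang and Wen.
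\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eik}
u_t+|\nabla u|=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g,
\end{equation}
whose viscosity solution is
\begin{equation}\label{HL}
u(x,t)=\min_{|y-x|\le t}g(y).
\end{equation}
Let $\Sigma$ be the set of points with $t>0$ at which $u$ is not differentiable. Let $T_1$ be the set of those termination points of characteristics from $\{Dg\ne0\}$ that have a unique minimizer in (\ref{HL}), and put $S=\Sigma\cup T_1$. Precise definitions are in Section \ref{prelim}.

Li, Wang and Wen \cite{LWW} proved that for $g\in C^1$ each of $\Sigma$ and $S$ is a countable union of connected or \emph{almost connected} sets. A set is almost connected if it cannot be split into two parts at positive distance. The irrationals have this property, so it does not bound the number of components. For $g\in C^2$ they proved that $S$ has at most countably many path components, and they deduced the same for $\Sigma$ when $n=1$. They left open whether $\overline\Sigma$ always has at most countably many components.

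For $C^1$ data we prove, with no further hypothesis, that both $\Sigma$ and $S$ have at most countably many path components, and that the inclusion $\Sigma\subset S$ is a homotopy equivalence (Theorem \ref{main}). The number of path components is at most the number of components of the open set
\[
E=\{y:\ g(w)<g(y)\text{ for some $w$ with }(w-y)\cdot Dg(y)>0\}.
\]
If $g$ has no critical points, then $\Sigma$ is locally contractible and has the homotopy type of $E$ (Theorem \ref{type}).

For $C^2$ data we prove that $\Sigma$ and $S$ are locally path connected (Theorem \ref{lpc}), and we describe their components exactly (Theorem \ref{chain}). The examples of Section \ref{examples} mark the limits of these theorems and give a negative answer for $\overline\Sigma$. Countability extends to a large class of convex Hamiltonians, and it extends to all of them exactly when $n\le2$ (Theorem \ref{general}).

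There are two difficulties. For $C^1$ data the modulus of semiconcavity of $u$ need not be linear. Also, at a critical point of $g$ the sublevel sets may jump, and a singularity may disappear when its minimizers become critical. We deal with both by lifting $\Sigma$ to the graph of the superdifferential, which we show to be locally path connected for an arbitrary modulus.

Section 2 lists the new phenomena and discusses earlier work. Sections 3 and 4 treat $C^1$ and $C^2$ data. Section 5 contains the examples, and Section 6 concerns other Hamiltonians.

\section{New phenomena and previous works}

\subsection{New phenomena}
For a Tonelli Hamiltonian the singular set of a continuous solution is always locally contractible \cite{CCF2}. The Eikonal equation differs in the following ways.

1. For semiconcave data, $\Sigma$ can be a Cantor family of rays (Example \ref{ex1}).

2. For $C^{1,1}$ data, a component of $\Sigma$ need not be open in $\Sigma$ (Example \ref{ex2}).

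3. Two continuous derivatives restore local path connectedness. This threshold is the same in all dimensions $n\ge2$, although the proof uses an argument of Morse--Sard type.

4. For $C^\infty$ data, $\Sigma$ can contain noncontractible loops that shrink to one of its points (Example \ref{ex3}), and $\overline\Sigma$ can have uncountably many components (Example \ref{ex4}).

\subsection{Previous works}
For strictly convex smooth Hamiltonians and bounded $C^2$ data, Zhao, Tang and Wang \cite{ZTW} matched the path components of $\overline\Sigma$ with those of a subset of the initial plane. The paper \cite{LWW} takes up this program for (\ref{eik}). The two termination times, the differentiability criterion and the sets $E_i$, $F_i$ used below come from there.

Lieutier \cite{Lie} showed that a bounded open set has the homotopy type of its medial axis; see \cite{ACNS} for the Riemannian case. Cannarsa, Cheng and Fathi \cite{CCF1,CCF2} proved local contractibility and determined the homotopy type of the singular set for Tonelli Hamiltonians and for distance functions. Recent work in the Tonelli setting includes \cite{CCHW}. These results do not cover $H(p)=|p|$. We borrow from \cite{CC,CCF2} the idea of moving points by the maximizer in the positive Lax--Oleinik operator until an upper semicontinuous cut time has passed. We apply it to all sublevel sets of $g$ at once.

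Propagation of singularities of semiconcave functions was studied in \cite{ACS}, and along Lipschitz arcs, for a linear modulus, in \cite{AC}. For a linear modulus the graph of the superdifferential is a Lipschitz manifold; see \cite{Ar}. Shi, Cheng and Hong \cite{SCH} draw topological consequences from this and ask what remains for a general modulus. Proposition \ref{graph} gives a topological substitute.

\section{$C^1$ initial data}

In this section $g\in C^1(\R^n)$. No growth condition is imposed.

\subsection{Preliminary}\label{prelim}
Put $Q=\R^n\times(0,\infty)$. For $z=(x,t)\in\overline Q$ let $L(z)$ be the set of minimizers in (\ref{HL}). The map $L$ is locally bounded and has closed graph. Points of $R=\{Dg\neq0\}$ are called \emph{regular}, the others \emph{critical}. For $y\in R$ put
\[
\nu(y)=\frac{Dg(y)}{|Dg(y)|},\quad \gamma_y(t)=(y+t\nu(y),t),\quad
B(y,t)=\{y+h:|h|^2<2t\,\nu(y)\cdot h\}.
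\]
Thus $B(y,t)$ is the open ball with centre $y+t\nu(y)$ and radius $t$, and $\overline{B(y,t)}\setminus\{y\}\subset B(y,t')$ for $t<t'$. The termination times are
\begin{align*}
\overline t_s(y)&=\sup\{t\ge0:\ g>g(y)\text{ on }B(y,t)\},\\
t_s(y)&=\sup\{t\ge0:\ g\ge g(y)\text{ on }B(y,t)\}.
\end{align*}
If $y\in L(x,t)\cap R$, then $(x,t)=\gamma_y(t)$ by the Lagrange condition. Conversely, $y\in L(\gamma_y(t))$ exactly when $t\le t_s(y)$. It is the only minimizer if $t<\overline t_s(y)$. If $\overline t_s(y)<t\le t_s(y)$, there is another minimizer in the open ball, and that one is critical. The condition $t_s(y)<t$ is open in $y$, so $t_s$ is upper semicontinuous and $E=\{y\in R:t_s(y)<\infty\}$ is open. Let
\begin{gather*}
M=\{y\in R:\overline t_s(y)<\infty\},\\
T(y)=\{\gamma_y(t):\ \overline t_s(y)\le t\le t_s(y),\ t<\infty\},\qquad S=T(M)=\bigcup_{y\in M}T(y).
\end{gather*}

We use the following standard facts \cite[Sections 3.3 and 3.4]{CS}. The superdifferential $D^+v$ of a locally semiconcave function $v$ is locally bounded, has closed graph and has nonempty convex values. Locally it satisfies
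\begin{equation}\label{mono}
(p-q)\cdot(z-w)\le|z-w|\,\omega(|z-w|),\qquad p\in D^+v(z),\ q\in D^+v(w),
\end{equation}
with $\omega$ continuous and nondecreasing and $\omega(0)=0$. The function $v$ is differentiable exactly where $D^+v$ is a singleton. If $v(z)=\min_a f(a,z)$ over a compact set, with $f$ and $D_zf$ continuous, then $v$ is locally semiconcave and $D^+v(z)$ is the convex hull of the vectors $D_zf(a,z)$ with $a$ minimizing. Applied to $u(x,t)=\min_{|a|\le1}g(x-ta)$, this gives
\begin{equation}\label{super}
D^+u(z)=\co P(L(z))\quad(z\in Q),\qquad P(y)=(Dg(y),-|Dg(y)|).
\end{equation}

\begin{lemma}\label{mid}
Let $y\ne y'$ belong to $L(z)$, with $y\in R$. Then $\frac12(P(y)+P(y'))\notin P(L(z))$.
\end{lemma}
\begin{proof}
A regular minimizer $w$ of $z=(x,t)$ is determined by $\nu(w)$, because $w=x-t\nu(w)$. If $y'\in R$, then $\nu(y')\ne\nu(y)$, so the midpoint is off the cone $\{(p,-|p|)\}$. If $y'\notin R$, the midpoint is $P(y)/2$. A minimizer $w$ with $P(w)=P(y)/2$ would have $\nu(w)=\nu(y)$, hence $w=y$, which is absurd.
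\end{proof}

In particular we recover the criterion of \cite{LWW}: \emph{$z\in\Sigma$ if and only if $z$ has at least two minimizers and one of them is regular.} Hence $\Sigma\subset S$, and each point of $T_1=S\setminus\Sigma$ has a single minimizer, which is regular. The set $T_1$ may meet $\{t=0\}$, and we keep such points.

Let $E_i$ be the components of $E$. For $y\in M$ there is $w$ with $(w-y)\cdot Dg(y)>0$ and $g(w)\le g(y)$. So for a small open neighborhood $U$ of $y$ we have $U\cap\{g\ge g(y)\}\subset M$ and $U\cap\{g>g(y)\}\subset E$. By the implicit function theorem we may take the last set connected. It then lies in one $E_i$, and we put $y$ in $F_i$. The sets $F_i$ partition $M$, we have $F_i\cap E=E_i$, and
\begin{equation}\label{Fi}
y\in F_i,\quad y'\text{ close to }y,\quad g(y')\ge g(y)\quad\Longrightarrow\quad y'\in F_i .
\end{equation}

\subsection{The graph of the superdifferential}
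The next lemma is Browder's continuation theorem for convex-valued maps \cite{Br,MC}. We recall a proof, following the idea of \cite{SS}.

\begin{lemma}\label{browder}
Let $\Delta\subset\R^N$ be a closed ball, and let $G:[0,1]\times\Delta\rightrightarrows\Delta$ have closed graph and nonempty convex values. Then $X=\{(s,w):w\in G(s,w)\}$ contains a connected set that meets both $\{s=0\}$ and $\{s=1\}$.
\end{lemma}
\begin{proof}
Otherwise the compact set $X$ splits into disjoint compact sets $X_0,X_1$ with $X_j\supset X\cap\{s=j\}$. Take a continuous $\chi:[0,1]\times\Delta\to[0,1]$ equal to $1-j$ on $X_j$. By Kakutani's theorem, $(s,w)\mapsto\{\chi(s,w)\}\times G(s,w)$ has a fixed point. It lies in some $X_j$ and has $s=1-j$, a contradiction.
\end{proof}

\begin{proposition}\label{graph}
Let $v$ be locally semiconcave, with arbitrary modulus, on an open subset of $\R^N$. Then $\mathcal G=\{(z,p):p\in D^+v(z)\}$ is locally path connected.
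\end{proposition}
\begin{proof}
Fix $(z_0,p_0)\in\mathcal G$ and a modulus $\omega$ for (\ref{mono}) near $z_0$. Let $B$ be the closed ball of small radius $r$ about $z_0$. The map $J(h)=h+\omega(|h|)h/|h|$, with $J(0)=0$, is continuous. Given $(z_1,p_1)\in\mathcal G$, put
\[
q_j(z)=p_j+J(z-z_j)\quad(j=0,1),\qquad q_s=(1-s)q_0+sq_1 .
\]
If $(z_1,p_1)$ is close enough to $(z_0,p_0)$, then $z_1\in B$ and $|q_1-q_0|<r$ on $B$. By (\ref{mono}),
\begin{equation}\label{ends}
(p-q_j(z))\cdot(z-z_j)\le-|z-z_j|^2,\qquad z\in B,\ p\in D^+v(z),\ j=0,1.
\end{equation}
Consequently
\begin{equation}\label{inward}
(p-q_s(z))\cdot(z-z_0)<0,\qquad z\in\partial B,\ p\in D^+v(z),\ 0\le s\le1.
\end{equation}

Let $\pi$ be the nearest point projection onto $B$. The map
\[
G(s,w)=\pi w+D^+v(\pi w)-q_s(\pi w)
\]
is bounded, so Lemma \ref{browder} applies on a large ball. If $w\notin B$, then $w-\pi w$ is a positive multiple of $\pi w-z_0$, so $w\notin G(s,w)$ by (\ref{inward}). Thus $X=\{(s,z)\in[0,1]\times B:q_s(z)\in D^+v(z)\}$. By (\ref{ends}), the only point of $X$ with $s=j$ is $(j,z_j)$. The map $(s,z)\mapsto(z,q_s(z))$ therefore sends the connected set of the lemma to a connected subset of $\mathcal G$ containing $(z_0,p_0)$ and $(z_1,p_1)$. On this subset $|z-z_0|\le r$ and $|p-p_0|\le2r+\omega(r)$.

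Since $r$ and $(z_0,p_0)$ are arbitrary, components of open subsets of $\mathcal G$ are open. So $\mathcal G$ is locally connected. It is locally compact, hence completely metrizable. A locally connected complete metric space is locally path connected, by the Mazurkiewicz--Moore--Menger theorem \cite[\S50]{Ku}.
\end{proof}

\begin{corollary}\label{link}
Let $V\subset\R^{n+1}$ be open.

1) $\Sigma\cap V$ has at most countably many path components.

2) Let $z_k\to z\in V\cap Q$, and let $y_k,y_k'\in L(z_k)$ converge to $y,y'$, where $y\ne y'$ and $y\in R$. Then for large $k$ a path in $\Sigma\cap V$ joins $z_k$ to $z$.
\end{corollary}
\begin{proof}
Let $\mathcal G$ be the graph of $D^+u$. The set $\mathcal O=\{(z,p)\in\mathcal G:z\in V,\ p\notin P(L(z))\}$ is open in $\mathcal G$, because $L$ is locally bounded with closed graph. Its path components are therefore open, and there are at most countably many. By (\ref{super}) and Lemma \ref{mid}, $\mathcal O$ projects onto $\Sigma\cap V$. This proves 1). For 2), the points $(z_k,\frac12(P(y_k)+P(y_k')))$ of $\mathcal G$ converge to a point of $\mathcal O$, so they eventually lie in its path component.
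\end{proof}

\subsection{Continuation beyond termination points}
Put $A_c=\{g\le c\}$ and $A_c^-=\overline{\{g<c\}}$. Let $\mathcal K$ be the family of all such sets other than $\emptyset$ and $\R^n$. For $K\in\mathcal K$ let $d_K$ be the distance to $K$, and let $\Pi_K(x)$ be the set of points of $K$ nearest to $x$. We give $\mathcal K$ the metrizable topology of locally uniform convergence of $d_K$. Then $(K,x)\mapsto\Pi_K(x)$ is locally bounded with closed graph. By monotonicity in the level,
\begin{equation}\label{levels}
A_{c'},A_{c'}^-\to A_c\ \text{ as }c'\downarrow c,\qquad A_{c'},A_{c'}^-\to A_c^-\ \text{ as }c'\uparrow c,
\end{equation}
whenever the limit belongs to $\mathcal K$.

Let $\mathcal D=\{(K,x):K\in\mathcal K,\ x\notin K\}$, and on $\mathcal D$ put $\ell_K(x)=(x,d_K(x))\in Q$. If $K$ is $A_c$ or $A_c^-$, then $g\le c$ on $K$ and $g\ge c$ off $K$. Hence
\begin{equation}\label{lift}
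u(\ell_K(x))=c,\qquad \Pi_K(x)\subset L(\ell_K(x)).
\end{equation}
Define
\[
\sigma_K(x)=\sup\{s\ge0:\ y\in\Pi_K(x+s(x-y))\text{ for some }y\in\Pi_K(x)\}.
\]
The admissible $s$ form an interval, and the condition is closed in $(K,x,s)$. So $\sigma$ is upper semicontinuous on $\mathcal D$. If $\sigma_K(x)>0$, then $\Pi_K(x)$ is a singleton. For $y\in\Pi_K(x)\cap R$ the definitions give
\begin{equation}\label{cut}
(1+\sigma_K(x))\,d_K(x)=\begin{cases}\overline t_s(y),&K=A_c,\\ t_s(y),&K=A_c^-.\end{cases}
\end{equation}

The following is the construction of \cite{CC,CCF2} for $d_K^2$, with $K$ as a parameter.

\begin{lemma}\label{flow}
For $(K,x)\in\mathcal D$ and $s\ge0$, the function $\xi\mapsto(1+s)|\xi-x|^2-s\,d_K(\xi)^2$ has a unique minimum point $\xi$. It lies outside $K$ and is characterized by
\begin{equation}\label{opt}
\xi=x+s(x-\eta)\quad\text{for some }\eta\in\co\Pi_K(\xi).
\end{equation}
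Put $Z_K(x,s)=\ell_K(\xi)$. Then:

1) $Z$ is continuous in $(K,x,s)$, and $|Z_K(x,s)-\ell_K(x)|\le3s\,d_K(x)$.

2) If $0<s\le\sigma_K(x)$, then $\Pi_K(x)=\{\eta\}$ and $\eta\in\Pi_K(\xi)$.

3) If $s>\sigma_K(x)$, then $\eta\notin\Pi_K(\xi)$. In particular $\Pi_K(\xi)$ has at least two points.
\end{lemma}
\begin{proof}
The function $\phi(\xi)=|\xi|^2-d_K(\xi)^2=\max_{y\in K}(2\xi\cdot y-|y|^2)$ is convex, and $\partial\phi=2\co\Pi_K$. The function to be minimized equals $|\xi|^2+s\phi(\xi)-2(1+s)x\cdot\xi$ plus a constant. This gives existence, uniqueness and (\ref{opt}). Comparing with the value at $x$, we get for $r=|\xi-x|$
\[
(1+s)r^2\le s\big(d_K(\xi)^2-d_K(x)^2\big)\le s\big(2r\,d_K(x)+r^2\big).
\]
Thus $d_K(\xi)\ge d_K(x)$ and $r\le2s\,d_K(x)$, which gives the estimate in 1). Continuity follows from this bound and uniqueness. In case 2), the nearest point $y$ of $x$ gives the solution $\xi=x+s(x-y)$, $\eta=y$ of (\ref{opt}). Finally, suppose $\eta\in\Pi_K(\xi)$. As $x$ lies on the segment $[\eta,\xi]$, we get $\eta\in\Pi_K(x)$ and $s\le\sigma_K(x)$. This proves 3).
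\end{proof}

When $\sigma_K(x)<\infty$, put $e_K(x)=Z_K(x,\sigma_K(x))$. For $0\le s\le\sigma_K(x)$ the point $Z_K(x,s)$ runs along the segment $[\ell_K(x),e_K(x)]$. By (\ref{cut}),
\begin{equation}\label{end}
e_K(x)\in T(y)\quad\text{for every }y\in\Pi_K(x)\cap R.
\end{equation}
For an open set $V\subset\R^{n+1}$ let
\[
\mathcal R_V=\{(K,x)\in\mathcal D:\ \Pi_K(x)\subset R,\ \sigma_K(x)<\infty,\ [\ell_K(x),e_K(x)]\subset V\}.
\]
The termination point $e_K(x)$ need not be continuous. The next proposition takes the place of continuity.

\begin{proposition}\label{key}
The set $\mathcal R_V$ is open in $\mathcal K\times\R^n$. The path component of $S\cap V$ containing $e_K(x)$ is locally constant on $\mathcal R_V$.
\end{proposition}
\begin{proof}
Openness follows from the semicontinuity of $\Pi$ and $\sigma$ and the continuity of $Z$. Fix $(K,x)\in\mathcal R_V$. We claim that there is $s^*>\sigma_K(x)$ such that, for $(K',x')$ near $(K,x)$ and $0<s\le s^*$, the points $\xi,\eta$ of Lemma \ref{flow} for $(K',x',s)$ satisfy
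\begin{equation}\label{weight}
Z_{K'}(x',s)\in V,\qquad \eta\notin\co(\Pi_{K'}(\xi)\setminus R).
\end{equation}
The first condition follows from continuity. If the second cannot be arranged, it fails along a sequence $(K_k,x_k,s_k)\to(K,x,s)$ with $s\le\sigma_K(x)$. If $s=0$, then $\xi_k\to x$, so $x$ has a critical nearest point, which is excluded. If $s>0$, then $\xi_k\to\xi$ and $\eta_k\to\eta$, and Carath\'eodory's theorem gives $\eta\in\co(\Pi_K(\xi)\setminus R)$. But $\eta\in\Pi_K(\xi)\cap R$ by Lemma \ref{flow} 2), and a point of a sphere is not a convex combination of other points of that sphere. The claim follows.

Near $(K,x)$ we have $\sigma_{K'}(x')<s^*$. For $\sigma_{K'}(x')<s\le s^*$, the point $Z_{K'}(x',s)$ has at least two minimizers by Lemma \ref{flow} 3), and a regular one by (\ref{weight}). Hence a path in $S\cap V$ joins $e_{K'}(x')$ to $Z_{K'}(x',s^*)$.

Now let $(K_k,x_k)\to(K,x)$. It suffices to join $Z_{K_k}(x_k,s^*)$ to $Z_K(x,s^*)$ in $S\cap V$ along a subsequence. At $s=s^*$, write $\eta_k$ as a convex combination of $y_k^0,\dots,y_k^n\in\Pi_{K_k}(\xi_k)$. Pass to a subsequence with $y_k^j\to y^j\in\Pi_K(\xi)$, so that $\eta\in\co\{y^0,\dots,y^n\}$. The $y^j$ are not all equal, by Lemma \ref{flow} 3). They are not all critical, by (\ref{weight}). Corollary \ref{link} 2) provides the path.
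\end{proof}

\subsection{Deformation of $\Sigma\cup T_1$ into $\Sigma$}
The set $W=\{z\in\overline Q:L(z)\subset R\}$ is open in $\overline Q$ and contains $T_1$. Let $z=(x,t)\in W\cap Q$ and $c=u(z)$. All minimizers of $z$ lie in $A_c^-$ and at distance $t$ from $x$. Hence
\begin{equation}\label{both}
\ell_K(x)=z,\qquad\Pi_K(x)=L(z)\qquad\text{for both }K=A_c\text{ and }K=A_c^-.
\end{equation}
For $z=(x,t)\in W$ put $\kappa(z)=t_s(y)-t\in[0,\infty]$, where $y\in L(z)$. By (\ref{cut}) this does not depend on $y$. The function $\kappa$ is upper semicontinuous, and $S\cap W=\{\kappa=0\}$. Indeed, if $\overline t_s(y)\le t<t_s(y)$, then $\gamma_y(t')\notin W$ for $t'$ slightly larger than $t$, and so $\gamma_y(t)\notin W$.

For $z=(x,t)\in W\cap Q$ and $\rho\ge0$ put
\[
\Psi(z,\rho)=Z_{A^-_{u(z)}}(x,\rho/t).
\]
Then $|\Psi(z,\rho)-z|\le3\rho$. If $\rho\le\kappa(z)$, then $\Psi(z,\rho)=\gamma_y(t+\rho)$ with $y\in L(z)$. If $\rho>\kappa(z)$ and $\Psi(z,\rho)\in W$, then $\Psi(z,\rho)\in\Sigma$. Moreover, \emph{$\Psi$ is continuous at every point that it maps into $W$.} At such a point, (\ref{both}) applied to $\Psi(z,\rho)$ and (\ref{opt}) show that $A_{u(z)}$ and $A^-_{u(z)}$ give the same value of $Z$. Continuity then follows from (\ref{levels}) and Lemma \ref{flow} 1).

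\begin{lemma}\label{push}
Let $Y$ be a metric space, let $f:Y\to W$ and $\delta:Y\to(0,\infty)$ be continuous, and let $Y_0\subset f^{-1}(S)$ be closed in $Y$ and nonempty. Suppose that for every $a\in Y$ we have $\kappa(f(a))<\delta(a)$, and that $W$ contains all points of $\overline Q$ at distance at most $4\delta(a)$ from $f(a)$. Then there is a continuous $\tilde f:Y\to S$ with
\[
\tilde f=f\text{ on }Y_0,\qquad \tilde f(Y\setminus Y_0)\subset\Sigma,\qquad|\tilde f-f|\le4\delta .
\]
\end{lemma}
\begin{proof}
The pairs $(a,\theta)$ with $0\le\theta<\delta(a)$ and $\kappa(f(a)+(0,\theta))<\delta(a)$ form an open neighborhood $O$ of $Y\times\{0\}$ in $Y\times[0,\infty)$. Put
\[
\theta(a)=\tfrac12\min\{\dist(a,Y_0),\dist((a,0),O^c)\},\qquad f_1=f+(0,\theta).
\]
Then $f_1=f$ on $Y_0$, $f_1(Y\setminus Y_0)\subset W\cap Q$, and $\kappa\circ f_1<\delta$. The upper semicontinuous function $\kappa\circ f_1$ lies below the lower semicontinuous function $\delta\mathbf 1_{Y\setminus Y_0}$. By the insertion theorem \cite{To}, some continuous $\rho_0$ lies between them. Put $\rho=\rho_0+(\delta-\rho_0)\min\{1,\dist(\cdot,Y_0)\}$. Then $\rho=0$ on $Y_0$, and $\kappa\circ f_1<\rho\le\delta$ off $Y_0$.

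Let $\tilde f=\Psi(f_1,\rho)$ off $Y_0$ and $\tilde f=f$ on $Y_0$. We have $|\tilde f-f|\le\theta+3\rho\le4\delta$. So $\tilde f$ takes values in $W$ and is continuous at the points of $Y_0$. The properties of $\Psi$ give the rest.
\end{proof}

\begin{proposition}\label{deform}
There is a continuous $\Theta:S\times[0,1]\to S$ with $\Theta(z,0)=z$ and $\Theta(z,s)\in\Sigma$ for all $s>0$.
\end{proposition}
\begin{proof}
If $S\cap W\neq\emptyset$, apply Lemma \ref{push} with $Y=(S\cap W)\times[0,1]$, $Y_0=(S\cap W)\times\{0\}$, $f(z,s)=z$ and $\delta=\frac15\min\{1,\dist(z,\overline Q\setminus W)\}$. For $z\in S\setminus W\subset\Sigma$ put $\Theta(z,s)=z$. The bound $4\delta$ makes $\Theta$ continuous at these points too.
\end{proof}

\subsection{Global structure of $\Sigma$ and $\Sigma\cup T_1$}
A space is locally contractible at a point if each neighborhood of the point contains a smaller one that is contractible inside the first.

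\begin{theorem}\label{main}
Let $g\in C^1(\R^n)$ and $S=\Sigma\cup T_1$.

1) $\Sigma$ and $S$ have at most countably many path components. So do their intersections with any open set.

2) The inclusion $\Sigma\subset S$ is a homotopy equivalence.

3) $\Sigma$ and $S$ are locally contractible at each of their points that has no critical minimizer.

4) Each $T(F_i)$ lies in a single path component of $S$. Hence neither $\Sigma$ nor $S$ has more path components than $E$.
\end{theorem}
\begin{proof}
Part 1) follows from Corollary \ref{link} and Proposition \ref{deform}. In 2), a homotopy inverse is $\Theta(\cdot,1)$.

For 3), let $z_0\in S\cap W$ and let $\delta>0$ be a small constant. Let $U$ be a ball of $\overline Q$ about $z_0$, of radius less than $\delta$, on which $\kappa<\delta$. Apply Lemma \ref{push} to $f(z,s)=(1-s)z+sz_0$ on $Y=(S\cap U)\times[0,1]$, with $Y_0=(S\cap U)\times\{0,1\}$. The resulting map contracts $S\cap U$ inside $S$, within distance $5\delta$ of $z_0$. If $z_0\in\Sigma$, it contracts $\Sigma\cap U$ inside $\Sigma$.

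For 4), write $[y]$ for the path component of $S$ containing $T(y)$, where $y\in M$. The set
\[
\Omega=\{z\in\overline Q:L(z)\subset E\}=\{z\in W:\kappa(z)<\infty\}
\]
is open in $\overline Q$. For $z\in\Omega$ put $[z]=[y]$ with $y\in L(z)$. If there are several such $y$, then $z$ lies in $T(y)$ for each of them, so $[z]$ is well defined.

Let $z_k\to z$ in $\Omega\cap Q$. By (\ref{levels}), a subsequence of $A_{u(z_k)}$ tends to $A_{u(z)}$ or $A_{u(z)}^-$. By (\ref{both}), (\ref{end}) and Proposition \ref{key} with $V=\R^{n+1}$, eventually $[z_k]=[z]$ along it. So $[z]$ is locally constant on $\Omega\cap Q$.

Let $y_0\in E$, and let $U\subset\Omega$ be a relatively open half ball about $(y_0,0)$. Then $[z]$ has a single value on $U\cap Q$. We check that $[y]$ has this value whenever $(y,0)\in U$. If $t_s(y)>0$, then $[y]=[\gamma_y(t)]$ for small $t>0$. If $t_s(y)=0$, then $T(y)=\{(y,0)\}$, and $\Theta$ joins this point within $S$ to a point $z\in\Sigma\cap U$, so $[y]=[z]$. Thus $[y]$ is constant on each $E_i$.

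Finally let $y_0\in F_i\setminus E_i$ and $c=g(y_0)$. For small $t>0$, the point $(x,t)=\gamma_{y_0}(t)$ lies in $W$ and has $\kappa=\infty$, so $y_0$ is its only minimizer. Choose $y_k\in L(x,t-1/k)$. Then $y_k\to y_0$ and $c_k=g(y_k)>c$, so $y_k\in E_i$ for large $k$. Also $A_{c_k}\to A_c$, and $\sigma_{A_c}(x)<\infty$ by (\ref{cut}). Proposition \ref{key} gives $[y_k]=[y_0]$ for large $k$.
\end{proof}

\subsection{Homotopy type in the absence of critical points}

\begin{theorem}\label{type}
If $g\in C^1(\R^n)$ has no critical points, then $\Sigma$ is locally contractible and homotopy equivalent to $E$. In particular, the components of $\Sigma$ and of $E$ are in one-to-one correspondence.
\end{theorem}
\begin{proof}
Here $W=\overline Q$, so Theorem \ref{main} gives local contractibility. By a partition of unity, choose a continuous $\delta>\kappa$ on $\Omega$. The homotopy $\Psi(z,s\delta(z))$, $0\le s\le1$, preserves both $\Omega\cap Q$ and $\Sigma$, and it ends in $\Sigma$. So $\Sigma$ is homotopy equivalent to $\Omega\cap Q$, and hence to the manifold with boundary $\Omega$. It remains to deform $\Omega$ into its boundary $E\times\{0\}$.

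We claim that for $z\in\Omega$ the compact convex set $C(z)=\co(\{z\}\cup(L(z)\times\{0\}))$ lies in $\Omega$. Let $z'=\lambda z+(1-\lambda)(\eta,0)$ with $\eta\in\co L(z)$ and $0\le\lambda\le1$. The closed ball in (\ref{HL}) for $z'$ contains $\eta$ and is contained in the ball for $z$. Suppose $y'\in L(z')\setminus E$. Then $g\ge g(y')$ on the half space $\{w:(w-y')\cdot\nu(y')\ge0\}$. This half space contains the ball for $z'$, hence $\eta$, hence a point of $L(z)$. So $g(y')\le u(z)$, and $y'\in L(z)\subset E$. This contradiction proves the claim.

For $z\in\Omega$ choose a convex open set $O_z\supset C(z)$ with $O_z\cap\overline Q\subset\Omega$. Choose an open neighborhood $U_z\subset\Omega$ of $z$ such that $C(z')\subset O_z$ for $z'\in U_z$. Take a locally finite partition of unity $\{\chi_j\}$ on $\Omega$ whose supports form a star refinement of $\{U_z\}$. Pick $z_j\in\operatorname{supp}\chi_j$ and $y_j\in L(z_j)$, and put $r=\sum\chi_jy_j$. Any $z\in\Omega$ lies in a single $U_{z^*}$ together with all $z_j$ for which $\chi_j(z)\neq0$. So the segment from $z$ to $(r(z),0)$ lies in $O_{z^*}\cap\overline Q\subset\Omega$. These segments deform $\Omega$ into $E\times\{0\}$ and keep $E\times\{0\}$ inside itself.
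\end{proof}

\section{$C^2$ initial data: local and global structure}

In this section $g\in C^2(\R^n)$. Taylor's formula gives $\overline t_s>0$ on $R$, so $S\subset Q$.

\subsection{Good levels and curvature}
The critical values of a $C^2$ function can fill an interval when $n\ge3$. We therefore work with a weaker notion than that of a regular value. A \emph{rational line} is a line through two points of $\mathbb Q^n$. Call $c$ \emph{good} if $(x,t)\in W$ whenever $u(x,t)=c$ and $x$ lies on a rational line. The next lemma is a two-dimensional Morse--Sard statement; compare \cite{PZ,BKK}.

\begin{lemma}\label{sard}
Almost every $c\in\R$ is good.
\end{lemma}
\begin{proof}
Fix a line $l$ and a compact subset $X$ of the closed planar set $(l\times[0,\infty))\setminus W$. It suffices to show that $u(X)$ is null. Each $z=(x,t)\in X$ has a critical minimizer $x-ta$ with $|a|\le1$. So $u(z')\le g(x'-t'a)\le u(z)+C|z-z'|^2$ for $z'=(x',t')\in X$. By symmetry,
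\[
|u(z)-u(z')|\le C|z-z'|^2\qquad(z,z'\in X).
\]
Fix $m\in\mathbb N$. At most $C_1r^{-2}$ squares of a grid of side $r\le1$ meet $X$. Divide each of these into $m^2$ equal subsquares, and call it full if all its subsquares meet $X$.

In a full square, any two points of $X$ are linked within $X$ by at most $m$ steps of length at most $3r/m$. So the oscillation of $u|_X$ there is at most $9Cr^2/m$. In any other square the oscillation is at most $2Cr^2$. Each such square has a subsquare inside $\{0<\dist(\cdot,X)\le2r\}$, whose area tends to $0$ with $r$. So there are $o(r^{-2})$ such squares. Letting $r\to0$, we find that $u(X)$ has measure at most $9CC_1/m$. Now let $m\to\infty$.
\end{proof}

The second lemma is a form of the curvature comparison in \cite[Section 4]{LWW}.

\begin{lemma}\label{curv}
Let $y_0\in R$ and $0<t'<t_s(y_0)$. If $y$ is close enough to $y_0$, then no $w\in B(y,t')$ satisfies both $g(w)\le g(y)$ and $g(w)<g(y_0)$.
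\end{lemma}
\begin{proof}
Suppose there are such points $w_k$ for a sequence $y_k\to y_0$. Fix $t''\in(t',t_s(y_0))$. Then $w_k\notin B(y_0,t'')$, which forces $w_k\to y_0$. The vectors $h_k=w_k-y_k$ satisfy $\nu(y_k)\cdot h_k>|h_k|^2/(2t')$ and
\[
0\ge|Dg(y_k)|\,\nu(y_k)\cdot h_k+\tfrac12D^2g(y_0)h_k\cdot h_k+o(|h_k|^2).
\]
Hence a subsequence of $h_k/|h_k|$ tends to a unit vector $e\perp\nu(y_0)$ with $D^2g(y_0)e\cdot e\le-|Dg(y_0)|/t'$. On the other hand, $g\ge g(y_0)$ on $\partial B(y_0,t'')$. Expanding along the great circle tangent to $e$ at $y_0$ gives $D^2g(y_0)e\cdot e\ge-|Dg(y_0)|/t''$, a contradiction.
\end{proof}

\subsection{Local path connectedness}

\begin{theorem}\label{lpc}
If $g\in C^2(\R^n)$, then $\Sigma$ and $\Sigma\cup T_1$ are locally path connected.
\end{theorem}
\begin{proof}
It is enough to treat $S$. Indeed, if $V$ is open and $\alpha:[0,1]\to S\cap V$ has its ends in $\Sigma$, then $\Theta(\alpha(r),\varepsilon r(1-r))$ is a path in $\Sigma\cap V$ with the same ends, for small $\varepsilon>0$.

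Let $z_k=(x_k,t_k)\to z_0=(x_0,t_0)$ in $S$, and let $V$ be an open neighborhood of $z_0$. Let $\mathcal P$ be the path component of $z_0$ in $S\cap V$. We must show that $z_k\in\mathcal P$ along a subsequence. Choose $y_k$ and $y_0$ with $z_k\in T(y_k)$ and $z_0\in T(y_0)$. Put $c_k=u(z_k)$, $c=u(z_0)$ and $K_k=A_{c_k}^-$. Then $z_k=\ell_{K_k}(x_k)$ and $y_k\in\Pi_{K_k}(x_k)$. After passing to a subsequence, either
\[
c_k>c\ \text{ and }\ K_k\to K=A_c,\qquad\text{or}\qquad c_k\le c\ \text{ and }\ K_k\to K=A_c^- .
\]
In both situations $z_0=\ell_K(x_0)$ and $y_0\in\Pi_K(x_0)$.

\emph{Case 1: $\sigma_K(x_0)=0$.} By upper semicontinuity, there are an open neighborhood $\mathcal U$ of $K$ and an open ball $B\ni x_0$ such that all $(K',x)\in\mathcal U\times B$ satisfy
\[
x\notin K',\qquad\sigma_{K'}(x)<\infty,\qquad[\ell_{K'}(x),e_{K'}(x)]\subset V.
\]
For $K'\in\mathcal U$ let $B_{K'}=\{x\in B:\Pi_{K'}(x)\subset R\}$. This is the set of $x\in B$ with $(K',x)\in\mathcal R_V$. Choose $a\in B$ on the open segment $(y_0,x_0)$. Then $\Pi_K(a)=\{y_0\}$ and $e_K(a)=z_0$. By Proposition \ref{key} we may shrink $\mathcal U$ so that $a\in B_{K'}$ and $e_{K'}(a)\in\mathcal P$ for all $K'\in\mathcal U$.

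Suppose $K'=A_{c'}\in\mathcal U$ with $c'$ good. By (\ref{lift}), $B_{K'}$ contains every segment between rational points of $B$. The union of these segments is connected and dense in $B$, so $B_{K'}$ is connected. Proposition \ref{key} gives
\begin{equation}\label{all}
e_{K'}(x)\in\mathcal P\quad\text{for all }x\in B_{K'}.
\end{equation}
By Lemma \ref{sard} and (\ref{levels}), every set $A_{c'}^-\in\mathcal U$ is a limit of sets with good levels. So, by Proposition \ref{key} again, (\ref{all}) holds for $K'=K_k$ when $k$ is large.

Choose $a_k\in B$ on the open segment $(y_k,x_k)$. Then $\Pi_{K_k}(a_k)=\{y_k\}$, so $e_{K_k}(a_k)=\gamma_{y_k}(t_s(y_k))$ belongs to $\mathcal P$. The segment from $z_k$ to this point lies in $T(y_k)\cap V$. Hence $z_k\in\mathcal P$.

\emph{Case 2: $\sigma_K(x_0)>0$.} Now $\Pi_K(x_0)=\{y_0\}$, so $y_k\to y_0$. Since $\overline t_s(y_0)\le t_0$, (\ref{cut}) excludes $K=A_c$. Thus $c_k\le c$, $K=A_c^-$ and $t_0<t_s(y_0)$. Fix $t'\in(t_0,t_s(y_0))$ with $\gamma_{y_0}([t_0,t'])\subset V$.

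For large $k$ we have $\overline t_s(y_k)\le t_k<t'$, so $B(y_k,t')$ contains a point where $g\le c_k$. Lemma \ref{curv} gives first $c_k=c$, and then $t_s(y_k)\ge t'$. Hence a segment in $T(y_k)\cap V$ joins $z_k$ to $\gamma_{y_k}(t')=\ell_K(x_k')$, where $x_k'=y_k+t'\nu(y_k)$. The same holds for $k=0$.

Choose $w\in B(y_0,t')$ with $g(w)\le c$. We have $\Pi_K(x_0')=\{y_0\}$. So for all $x$ in a small ball about $x_0'$, the point $\ell_K(x)$ lies in $V$, has a regular minimizer near $y_0$, and has $w$ as a second minimizer. Thus $\ell_K$ maps this ball into $\Sigma\cap V$. Since $x_k'\to x_0'$, we get $z_k\in\mathcal P$ for large $k$.
\end{proof}

\subsection{The components}
Join two indices $i,j$ by an edge when $T(F_i)\cap T(F_j)\neq\emptyset$. A \emph{cluster} is the union of the sets $T(F_i)$ over one connected component of this graph. The clusters partition $S$.

\begin{theorem}\label{chain}
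If $g\in C^2(\R^n)$, the components of $\Sigma\cup T_1$ are exactly the clusters, and the components of $\Sigma$ are their intersections with $\Sigma$. All of them are path connected.
\end{theorem}
\begin{proof}
By Theorem \ref{main} 2), 4) and Theorem \ref{lpc}, it suffices to show that clusters are open in $S$. Take $V=\R^{n+1}$.

We first check that the cluster of $e_K(x)$ is locally constant on $\mathcal R_V$. Let $(K_k,x_k)\to(K,x)$ in $\mathcal R_V$. Pass to a subsequence with $y_k\in\Pi_{K_k}(x_k)$ tending to $y\in\Pi_K(x)$, and let $y\in F_i$. By (\ref{end}) we need $y_k\in F_i$ for large $k$. This is clear if $y\in E$. Otherwise $t_s(y)=\infty$, so $K\ne A^-_{g(y)}$ by (\ref{cut}). Then $g(y_k)\ge g(y)$ for large $k$ by (\ref{levels}), and (\ref{Fi}) applies.

Now repeat the proof of Theorem \ref{lpc}, with $\mathcal P$ the cluster of $z_0$. Case 1 needs only the local constancy just checked and the fact that each $T(y)$ lies in one cluster. In Case 2 we found $y_k\to y_0$ and $g(y_k)=g(y_0)$, so $z_k\in\mathcal P$ by (\ref{Fi}).
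\end{proof}

\section{Examples}\label{examples}

The first three examples are in $\R^2$. They extend to $n>2$ by letting $g$ be independent of the other variables. Let $\mathcal C\subset[1,2]$ be a Cantor set. Fix a smooth $h:\R\to[0,\infty)$ with $|h''|\le1$ that vanishes exactly on $\mathcal C$.

\begin{example}\label{ex1}
\emph{For data that are locally semiconcave with linear modulus, $\Sigma$ can have uncountably many components.}

Put $w=y_2+y_1^2$ and $g=2w-\sqrt{w^2+h(y_1)^2}$. This is a Lipschitz concave function of a smooth map, so it has the stated regularity. Its sublevel sets are
\[
A_c=\Big\{y_2\le-y_1^2+\tfrac13\big(2c+\sqrt{c^2+3h(y_1)^2}\big)\Big\}.
\]
From $h\ge0$ and $|h''|\le1$ we get $h'^2\le2h$, and hence $(\sqrt{c^2+3h^2})''\le3\sqrt3<6$. So every $A_c$ is convex with smooth boundary. Since $g$ increases strictly in $y_2$, no minimizer is interior. Each $z=(x,t)\in Q$ therefore has exactly one minimizer $y$, the projection of $x$ on $A_{u(z)}$.

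Off $\mathcal C^*=\{y_1\in\mathcal C,\ w=0\}$ the function $g$ is smooth, so $u$ is differentiable at $z$ if $y\notin\mathcal C^*$. If $y\in\mathcal C^*$, then $u(x_1,x_2+s,t)-u(z)\le2s-|s|$ for all $s$, so $z\in\Sigma$. Thus $\Sigma$ consists of the characteristics from $\mathcal C^*$ along the outer normals of $A_0$. It is homeomorphic to $\mathcal C\times(0,\infty)$.
\end{example}

\begin{example}\label{ex2}
\emph{For $C^{1,1}$ data, $\Sigma$ and $S$ need not be locally connected.}

Let $\chi\ge0$ be smooth, equal to $1$ outside the disc of radius $\frac12$ about $(0,1)$, and zero only at $(0,1)$. Let $\beta$ be $-y_1^2$ times a smooth radial cutoff that is supported in the unit disc and equals $1$ near $0$. With $a_k=(0,-2^{-k})$ and $r_k=2^{-k-3}$ put
\[
g(y)=y_2\chi(y)+\sum_{k\ge k_0}r_k^2\,\beta\big((y-a_k)/r_k\big).
\]
The summands have disjoint supports and uniformly bounded second derivatives, so $g\in C^{1,1}$. Take $k_0$ so large that $\partial_2g>0$ on $\{y_2\le0\}$. For $c_k=-\frac34 2^{-k}$, the line $\{y_2=c_k\}$ misses all the supports. So $A_{c_k}$ is a half plane, and $u\ne c_k$ on $S$.

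The point $z_0=(0,1,1)$ has the minimizers $(0,0)\in R$ and $(0,1)$. Thus $z_0\in\Sigma$ and $u(z_0)=0$. Let $z_k=(0,1-2^{-k},1)$. On the vertical diameter of its disc, $g\ge g(a_k)$. On the boundary circle near $a_k$, $g=g(a_k)-y_1^2/2+O(y_1^4)$. So the minimizers of $z_k$ are off the axis, come in symmetric pairs, and lie in $\{y_2<0\}\subset R$. Hence $z_k\in\Sigma$, $z_k\to z_0$, and $u(z_k)<c_k<u(z_0)$. No connected subset of $S$ contains both $z_k$ and $z_0$.
\end{example}

\begin{example}\label{ex3}
\emph{For $C^\infty$ data, $\Sigma$ and $S$ need not be semilocally simply connected. In particular they need not be locally contractible.}

Let $\theta:\R^2\to[0,1]$ be smooth and positive off $0$, with $\theta(w)=|w|^2$ near $0$ and $\theta(w)=1$ for $|w|\ge\frac12$. For $k\ge2$ put $s_k=2^{-k}$ and $r_k=s_k/4$. On the disc of radius $r_k$ about $(s_k,0)$ let
\[
\psi(s,y_2)=s_k+(s-s_k)\,\theta\big((s-s_k,y_2)/r_k\big).
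\]
Outside these disjoint discs let $\psi=s$. Then $\psi-s_k$ has the sign of $s-s_k$ everywhere, and $(s_k,0)$ is an isolated critical point of $\psi$. As $s\downarrow0$, $\psi$ is comparable to $s$, and each derivative of $\psi$ grows at most like a power of $1/s$. So $G=e^{-1/\psi}$, extended by $0$ for $s\le0$, is smooth. Take a smooth $\chi(y_2)$ that equals $y_2+1$ near $-1$, equals $1$ near $0$, and is positive on $(-1,\infty)$. Put
\[
g(y)=\chi(y_2)\,G(1-y_1^2,y_2).
\]
The minimizers of $z_0=(0,0,1)$ are $(\pm1,0)$ and the regular point $(0,-1)$. So $z_0\in\Sigma$.

Let $t_k=\sqrt{1-s_k}$ and $z_k=(0,0,t_k)$, with $k$ large. On the part of the disc $\{|y|\le t_k\}$ near $(0,-1)$, $g$ is at least a fixed multiple of $s_k$. This exceeds $g(\pm t_k,0)=e^{-1/s_k}$. Near $(\pm1,0)$, the difference $g-e^{-1/s_k}$ has the sign of $t_k-|y_1|$. Hence $L(z_k)=\{(\pm t_k,0)\}$, and both points are isolated critical points of $g$. All points of the two segments from $z_k$ to $(\pm t_k,0,0)$ have their minimizers in $L(z_k)$, so these segments miss $S$. Joining their lower ends to $(0,0,-1)$ gives a closed polygon disjoint from $S$.

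Let $z=(0,x_2,t)\ne z_k$ be close to $z_k$. Its minimizers come in symmetric pairs near $(\pm t_k,0)$. If $(t_k,0)$ were one of them, the disc for $z$ would be tangent to $\{y_1=t_k\}$ at that point, forcing $z=z_k$. So the minimizers are regular, and $z\in\Sigma$. A small circle about $z_k$ in the plane $\{x_1=0\}$ thus lies in $\Sigma$. It links the polygon once, so it is not contractible in $S$. These circles can be chosen to converge to $z_0$.
\end{example}

\begin{example}\label{ex4}
\emph{For every $n\ge1$ there is $g\in C_c^\infty(\R^n)$ such that $\overline\Sigma$ has uncountably many components.}

Let $O$ be the union of the open middle thirds of the bounded gaps of $\mathcal C$. Take a smooth $\varphi\ge0$ with $\{\varphi>0\}=O$. Put $f(r)=\int_r^\infty\varphi$ and $g(y)=f(|y|)$. Then $u(x,t)=f(|x|+t)$, so $\Sigma=\{0\}\times O$. The set $\overline O$ consists of $\mathcal C$ and the closed middle thirds. Every nondegenerate interval that meets $\mathcal C$ also meets an open outer third of a gap, or an unbounded gap. So each point of $\{0\}\times\mathcal C$ is a component of $\overline\Sigma$.
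\end{example}

\section{Other convex Hamiltonians}

Let $H:\R^n\to\R$ be convex and $g\in C^1(\R^n)$, with at least one of the two globally Lipschitz. Let $\Sigma$ now be the set of nondifferentiable points of the Hopf--Lax solution
\[
u(x,t)=\min_{a\in\R^n}\{g(x-ta)+tH^*(a)\}
\]
of $u_t+H(\nabla u)=0$, where $H^*$ is the Legendre transform.

\begin{theorem}\label{general}
The set $\Sigma$ has at most countably many path components in each of the following cases.

1) $H$ is differentiable at all points of every open segment on which it is affine. This includes all strictly convex $H$, all $C^1$ convex $H$, and all norms that are differentiable off $0$.

2) $n\le2$.

\noindent For every $n\ge3$ the conclusion fails for $H(p)=|p_1|$ and some $g\in C^\infty$.
\end{theorem}
\begin{proof}
A minimizing $a$ belongs to $\partial H(Dg(x-ta))$. Locally in $(x,t)$ we may therefore restrict $a$ to a compact set $\partial H(\{|p|\le r\})$, on which $H^*$ is continuous. Let $L(z)$ be the set of the points $x-ta$ with $a$ minimizing. Then (\ref{super}) holds with $P(y)=(Dg(y),-H(Dg(y)))$. As in Corollary \ref{link}, the points where $P(L(z))$ is not convex are covered by countably many path connected subsets of $\Sigma$.

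Suppose that $z=(x,t)\in\Sigma$ and $P(L(z))$ is convex. Then $Dg(L(z))$ contains an open segment $I$ on which $H$ is affine. On $I$ the subdifferential $\partial H$ is a fixed compact convex set $\Lambda$, and $\Lambda-\Lambda$ is orthogonal to the direction of $I$. The infinitely many minimizers with gradient in $I$ lie in $x-t\Lambda$, so $\Lambda$ is not a point. This is impossible in case 1), and also when $n=1$.

Let $n=2$. Then $\Lambda$ is a segment and $I+\Lambda$ is a rectangle with interior. By monotonicity of $\partial H$, a sum $p+a$ with $a\in\partial H(p)$ determines $p$. So different $\Lambda$ give disjoint rectangles, and only countably many $\Lambda$ occur. Fix one. After subtracting an affine solution and making a Galilean change and a rotation, we may assume that $\Lambda=[-b,b]\times\{0\}$ and $H^*=0$ on $\Lambda$.

Choose minimizers $y,y'$ in the relative interior of $x-t\Lambda$ with $\partial_2g(y)\neq\partial_2g(y')$. Choose a closed interval $J\subset[x_1-bt,x_1+bt]$ with rational ends that contains $y_1$ and $y_1'$. The semiconcave function $\lambda\mapsto\min_Jg(\cdot,\lambda)$ is not differentiable at $x_2$, and it has at most countably many such points. So only countably many pairs $(J,x_2)$ occur. Define $z^*=(x^*,t^*)$ by $x^*-t^*\Lambda=J\times\{x_2\}$. For $z'=(x',t')$ on the segment $[z^*,z]$ we have
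\[
J\times\{x_2\}\subset x'-t'\Lambda,\qquad x-x'\in(t-t')\Lambda .
\]
The first relation gives $u(z')\le g(y)=u(z)$. The second, with the semigroup property, gives $u(z)\le u(z')$. Thus $y,y'\in L(z')$ and $z'\in\Sigma$. So $z$ is joined within $\Sigma$ to one of countably many points $z^*$. This proves 2).

For $n\ge3$ take $H(p)=|p_1|$ and $g(y)=y_1y_2+h(y_3)y_1^2$, with $h$ as in Section \ref{examples}. Then
\[
u(x,t)=\min_{|y_1-x_1|\le t}\big(y_1x_2+h(x_3)y_1^2\big).
\]
The minimizer is unique unless $x_2=h(x_3)=0$. In that case every admissible $y_1$ is a minimizer, and the values $\partial_2g=y_1$ differ. So $\Sigma=\{x_2=0,\ x_3\in\mathcal C,\ t>0\}$, which has uncountably many components.
\end{proof}

\end{document}
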